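\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Growth of eigensolutions]{Growth of eigensolutions on Riemannian manifolds: a short proof by normalizing the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of W.~Liu's growth theorem for solutions of $-\Delta u+Vu=\lambda u$ on an end of a Riemannian manifold. Positivity of the initial energy follows from one differential inequality for a normalized energy, with no decay estimates and no Carleman weights. The proof also covers a larger range of $\lambda$.
\end{abstract}
\maketitle

\section{Introduction and main results}

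This paper concerns lower bounds at infinity for solutions of
\begin{equation}\label{eigen}
 -\Delta u+Vu=\lambda u
\end{equation}
on a connected, complete, noncompact Riemannian manifold $(M,g)$ of dimension $n\geq2$. We work on an end with radial coordinates in the sense of Kumura \cite{KuI,KuII}, as does Liu \cite{LiuI,LiuII}. Thus $U\subset M$ is open with smooth compact boundary, and the outward normal exponential map identifies $M\setminus\overline U$ with $(0,\infty)\times\partial U$. The first coordinate $r$ is the distance to $\partial U$, and $S_r$ denotes its level set.

In Euclidean space, such bounds for decaying potentials go back to Kato \cite{Kato}, Agmon \cite{Ag} and Simon \cite{Si}. Kato's method is to find a monotone energy on the spheres $S_r$ and to show that it is positive at some large radius. Monotonicity is a direct computation. The difficulty lies in this positivity of the initial energy.

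On manifolds, Liu \cite{LiuI} obtained positivity from auxiliary energies for the functions $r^mu$, as Kato did. This requires a strong convexity condition, namely $a>1+\delta$ in the notation below. In \cite{LiuII} he removed that condition by developing Kumura's method \cite{KuII}. He modifies the potential in the energy and shows that, if positivity fails, $u$ decays like $e^{-c\sqrt r}$. The weights $r^m$ then give exponential decay, and the weights $e^{kr^\theta}$ show that $u$ vanishes. Ito and Skibsted \cite{IS} exclude embedded eigenvalues in a more general geometric setting by commutator estimates. They first prove super-exponential decay and then rule it out. Recent proofs of Rellich type theorems follow the same two steps; see for example \cite{IT}.

Here these stages are replaced by one inequality. We add a multiple $tu$, $t\geq0$, to the radial derivative in the energy, minimize over $t$ on each sphere, and divide by $\int_{S_r}u^2$. Call the result $-G(r)$. As long as the original energy is negative, we have
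\[
 G\geq0\qquad\text{and}\qquad G'\leq-\frac{\epsilon}{r}(1+G),
\]
and this cannot continue for all large $r$. The inequality comes from the same identity that gives monotonicity.

The original energy and its monotonicity are essentially those of \cite{Kato,LiuI}. The minimizing $t$ is a truncated frequency function. Dividing by the $L^2$ norm and removing from the derivative its component along $u$ are devices from the logarithmic convexity method of Agmon and Nirenberg \cite{AN} and the frequency method of Almgren and of Garofalo and Lin \cite{Al,GL}; see \cite{DJ} for a recent use of frequency functions at infinity. Our contribution is to apply them to Kato's energy so as to obtain the inequality for $G$.

Throughout, $V=V_1+V_2$, where $V_1,V_2$ are real and locally bounded, and $V_2$ is locally absolutely continuous in $r$ for large $r$. The potentials need not be radial, and all limits as $r\to\infty$ are uniform on $S_r$. Let $\nabla dr$ be the Hessian of $r$, let $\hat g=g-dr\otimes dr$, and put
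\[
 M(r)^2=\int_{S_r}|u|^2,\qquad N(r)^2=\int_{S_r}\Big|\frac{\partial u}{\partial r}\Big|^2 ,
\]
where $S_r$ carries the induced measure.

\begin{theorem}\label{main}
Suppose that $V_1=o(1/r)$, $V_2=o(1)$ and $\partial V_2/\partial r=o(1/r)$. Suppose that, for some constants $a>0$, $b$, $c$ and $\delta$,
\[
 \liminf_{r\to\infty}\,[r\nabla dr-a\hat g]\geq0,\qquad
 \limsup_{r\to\infty}\,r\Big|\Delta r-b-\frac cr\Big|\leq\delta .
\]
Let $\mu$ and $\lambda$ satisfy
\begin{equation}\label{constants}
 \mu>\delta,\qquad 2a>\mu+\delta,\qquad
 \lambda>\frac{b^2}{4}+\frac{\delta^2b^2}{4(\mu^2-\delta^2)} .
\end{equation}
Then every nontrivial solution $u\in H^2_{\rm loc}(M)$ of \eqref{eigen} satisfies
\[
 \liminf_{r\to\infty}r^\mu\,[M(r)^2+N(r)^2]=\infty .
\]
\end{theorem}

Theorem 1.1 of \cite{LiuII} is the same statement under the assumption
\[
 \lambda>\frac{b^2}{4}+\frac{\delta^2b^2}{\mu^2-\delta^2},
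\]
so it is contained in Theorem \ref{main}. We gain the factor $4$ because the potential in the energy no longer has to be modified. The range of $\lambda$ in \eqref{constants} was obtained in \cite{LiuI} when $a>1+\delta$.

\begin{corollary}
Let $V$, $\nabla dr$ and $\Delta r$ be as in Theorem \ref{main}, with $\delta<\min\{a,1\}$. Put $\mu_0=\min\{1,2a-\delta\}$. Then $-\Delta+V$ has no eigenvalue larger than
\[
 \frac{b^2}{4}+\frac{\delta^2b^2}{4(\mu_0^2-\delta^2)} .
\]
\end{corollary}

\begin{proof}
Let $u\in L^2(M)$ be an eigenfunction for such an eigenvalue. Test \eqref{eigen} against $\chi(r)^2\bar u$, with cutoffs $\chi$ of bounded slope. Since $V$ is bounded for large $r$, this shows that $\nabla u$ is square integrable there. Hence $M(r)^2+N(r)^2$ is integrable at infinity. But Theorem \ref{main}, with $\mu$ slightly below $\mu_0$, shows that it eventually exceeds $1/r$.
\end{proof}

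In \S2 we fix notation and recall the standard facts that we use. In \S3 we define the energy function and compute its derivative. In \S4 we prove positivity of the initial energy and deduce Theorem \ref{main}.

\section{Preliminaries and derivative formulas}

From now on we assume the hypotheses of Theorem \ref{main} and take $r$ large. Passing to the real or imaginary part, we may assume that $u$ is real. A prime denotes $\partial/\partial r$, and $\nabla_\omega$, $\Delta_\omega$ are the gradient and Laplacian of $S_r$.

On the end, $g=dr^2+g_r$ with $g_r'=2\nabla dr$, and $\Delta u=u''+(\Delta r)u'+\Delta_\omega u$. Differentiating the volume element and the inverse of $g_r$ gives
\begin{align}
 \frac{d}{dr}\int_{S_r}f&=\int_{S_r}(f'+f\Delta r),\label{d1}\\
 (|\nabla_\omega u|^2)'&=2\langle\nabla_\omega u,\nabla_\omega u'\rangle-2\nabla dr(\nabla_\omega u,\nabla_\omega u).\label{d2}
\end{align}
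Since $u\in H^2_{\rm loc}$, the maps $r\mapsto u(r,\cdot)\in H^1(\partial U)$ and $r\mapsto u'(r,\cdot)\in L^2(\partial U)$ are locally absolutely continuous, and $u(r,\cdot)\in H^2(\partial U)$ for almost every $r$. The integrals that we differentiate are therefore locally absolutely continuous in $r$. Formulas for their derivatives are meant almost everywhere.

Set
\[
 \beta=\frac b2+\frac{c}{2r},\qquad h=\Delta r-2\beta,\qquad
 q=\lambda-\beta^2-V_2,\qquad W=V_1+\beta'+\beta h .
\]
With $L=\Delta_\omega+q$, equation \eqref{eigen} reads
\begin{equation}\label{radial}
 u''=-(2\beta+h)u'-Lu+(V_1-\beta^2)u .
\end{equation}
We also put
\[
 H(r)=\int_{S_r}u^2,\qquad D(r)=\int_{S_r}u(u'+\beta u).
\]
By \eqref{d1},
\begin{equation}\label{dH}
 H'=2D+\int_{S_r}hu^2 .
\end{equation}

As in \cite{LiuI,LiuII}, we need the classical local unique continuation theorem (\cite{Ar}; see also \cite[\S17.2]{Ho}): if $V$ is locally bounded and $M$ is connected, an $H^2_{\rm loc}$ solution of \eqref{eigen} that vanishes on a nonempty open set vanishes identically. Its only role is to ensure that
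\begin{equation}\label{ucp}
 H\text{ does not vanish identically on any half-line }[r_0,\infty).
\end{equation}

\section{Construction of the energy function}

For a real, locally absolutely continuous function $t=t(r)$, define
\[
 w=u'+(\beta+t)u,\qquad F_t(r)=\int_{S_r}\big(w^2+qu^2-|\nabla_\omega u|^2\big).
\]
The original energy is $F_0$, and
\begin{equation}\label{square}
 F_t=F_0+2tD+t^2H .
\end{equation}
For a constant $s$, introduce the quadratic forms
\begin{align*}
 Q(x,y)&=\Big[\Big(\frac sr+h\Big)q+q'\Big]x^2+2Wxy+\Big(\frac sr-h\Big)y^2,\\
 T(\xi)&=2\nabla dr(\xi,\xi)-\Big(\frac sr+h\Big)|\xi|^2 ,
\end{align*}
where $x,y\in\mathbb R$ and $\xi$ is tangent to $S_r$. Neither form depends on $t$.

\begin{lemma}\label{identity}
We have
\begin{equation}\label{key}
\begin{split}
 F_t'+\Big(2t+\frac sr\Big)F_t={}&\int_{S_r}\big[Q(u,w)+T(\nabla_\omega u)\big]\\
 &+t\int_{S_r}(4w^2+2huw)+2(t'-t^2)\int_{S_r}uw .
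\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{radial} and $u'=w-(\beta+t)u$,
\begin{align*}
 w'&=(t-\beta-h)u'-Lu+(V_1-\beta^2+\beta'+t')u\\
   &=(t-\beta-h)w-Lu+(W+th+t'-t^2)u .
\end{align*}
Hence \eqref{d1} gives
\begin{equation}\label{dw}
 \frac{d}{dr}\int_{S_r}w^2=\int_{S_r}\big[(2t-h)w^2-2wLu+2(W+th+t'-t^2)uw\big].
\end{equation}
Let $P=\int_{S_r}(qu^2-|\nabla_\omega u|^2)=\int_{S_r}uLu$. By \eqref{d1}, \eqref{d2} and Green's formula on $S_r$,
\begin{equation}\label{dP}
\begin{split}
 P'={}&2\beta P+2\int_{S_r}u'Lu\\
 &+\int_{S_r}\big[(q'+hq)u^2+2\nabla dr(\nabla_\omega u,\nabla_\omega u)-h|\nabla_\omega u|^2\big].
\end{split}
\end{equation}
The first two terms on the right add up to $2\int_{S_r}wLu-2tP$. Now add \eqref{dw} and \eqref{dP}, so that the terms $wLu$ cancel. Since $F_t=\int_{S_r}w^2+P$, adding $(2t+s/r)F_t$ to both sides gives \eqref{key}.
\end{proof}

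\begin{lemma}\label{forms}
There exist $s\in(\delta,\mu)$, $\epsilon>0$ and $R>0$ such that, wherever $r\geq R$,
\begin{equation}\label{bounds}
 T\geq0,\qquad Q(x,y)\geq\frac{2\epsilon}{r}x^2,\qquad
 \frac sr+h\geq\frac{2\epsilon}{r},\qquad \frac{h^2}{4}\leq\frac{\epsilon}{r}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=\lambda-b^2/4>0$. By \eqref{constants}, we can take $s$ slightly below $\mu$ and $\delta_1$ slightly above $\delta$ so that
\[
 s>\delta_1,\qquad 2a>s+\delta_1,\qquad 4\kappa(s^2-\delta_1^2)>b^2\delta_1^2 .
\]
The forms
\[
 Q_\theta(x,y)=(s+\theta)\kappa x^2+b\theta xy+(s-\theta)y^2,\qquad|\theta|\leq\delta_1,
\]
are then positive definite. By compactness, $Q_\theta\geq3\epsilon(x^2+y^2)$ for some $\epsilon>0$ independent of $\theta$, and we may assume $2\epsilon\leq s-\delta_1$.

For large $r$ we have $|rh|\leq\delta_1$. This gives the last two bounds in \eqref{bounds}. It also gives the first, because $rT(\xi)\geq(2a-s-\delta_1-o(1))|\xi|^2$. Finally,
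\[
 q=\kappa+o(1),\qquad rq'=o(1),\qquad 2rW=b\,rh+o(1).
\]
Thus the coefficients of $rQ-Q_{rh}$ tend to zero, which gives the second bound.
\end{proof}

Fix these $s$, $\epsilon$ and $R$. Taking $t=0$ in \eqref{key}, we obtain the monotonicity of the energy:
\begin{equation}\label{mono}
 (r^sF_0)'\geq2\epsilon r^{s-1}H\geq0\qquad\text{for } r\geq R.
\end{equation}

\section{Positivity of the initial energy and proof of Theorem \ref{main}}

\begin{theorem}\label{initial}
There exists $r_1\geq R$ such that $F_0(r_1)>0$.
\end{theorem}

\begin{proof}
Suppose that $F_0\leq0$ on $[R,\infty)$. Then $H>0$ on $[R,\infty)$. Indeed, if $u=0$ on $S_{r_0}$, then $F_0(r_0)=\int_{S_{r_0}}(u')^2\geq0$, and $F_0$ is positive at some larger radius by \eqref{mono} and \eqref{ucp}.

At each radius, let $t$ be the minimizer of \eqref{square} over $[0,\infty)$, and normalize the resulting energy:
\[
 t=\max\Big\{0,-\frac DH\Big\},\qquad G=-\frac{F_t}{H}.
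\]
Both functions are locally absolutely continuous. Since $tD=-t^2H$, \eqref{square} gives
\begin{equation}\label{Glower}
 G=t^2-\frac{F_0}{H}\geq t^2 .
\end{equation}

For this $t$, the last term of \eqref{key} vanishes almost everywhere. Where $t>0$, we have $\int_{S_r}uw=D+tH=0$. Where $t=0$, the function $t$ is at a minimum, so $t'=0$ if the derivative exists. Moreover, $4w^2+2huw\geq-h^2u^2/4$. Hence \eqref{key} and \eqref{bounds} give
\[
 \frac{F_t'}{H}\geq\Big(2t+\frac sr\Big)G+\frac{\epsilon}{r}(2-t).
\]
Since $D\geq-tH$, \eqref{dH} and \eqref{bounds} give
\[
 \frac{H'}{H}\geq-\Big(2t+\frac sr\Big)+\frac{2\epsilon}{r}.
\]
Multiply the second inequality by $G\geq0$ and add it to the first. By \eqref{Glower} we have $t\leq1+t^2\leq1+G$, so
\[
 -G'=\frac{F_t'}{H}+G\,\frac{H'}{H}\geq\frac{\epsilon}{r}(2+2G-t)\geq\frac{\epsilon}{r}(1+G).
\]
Thus $r^\epsilon(1+G)$ is nonincreasing on $[R,\infty)$. This is impossible, because $r^\epsilon(1+G)\geq r^\epsilon\to\infty$.
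\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Theorem \ref{initial} and \eqref{mono}, we have $r^sF_0(r)\geq\gamma$ for $r\geq r_1$, where $\gamma=r_1^sF_0(r_1)>0$. Since $\beta$ and $q$ are bounded for large $r$,
\[
 F_0(r)\leq\int_{S_r}\big[(u'+\beta u)^2+qu^2\big]\leq C\,[M(r)^2+N(r)^2].
\]
As $s<\mu$, it follows that $r^\mu[M(r)^2+N(r)^2]\geq C^{-1}\gamma\,r^{\mu-s}\to\infty$.
\end{proof}

\begin{remark}
The same proof removes the condition $a>1+\delta$ from \cite[Theorem 1.1]{LiuI}, which allows larger potentials. Assume only that $\limsup r|V_1|\leq a_1$, $V_2=o(1)$ and $\limsup r|V_2'|\leq a_2$, and replace the last condition in \eqref{constants} by
\[
 \lambda>\frac{b^2}{4}+\frac{a_2}{\mu-\delta}+\frac{(2a_1+\delta|b|)^2}{4(\mu^2-\delta^2)} .
\]
In the proof of Lemma \ref{forms}, replace the forms $Q_\theta$ by the compact family
\[
 [(s+\theta)\kappa-\alpha_2]x^2+(2\alpha_1+b\theta)xy+(s-\theta)y^2,
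 \qquad|\theta|\leq\delta_1,\quad|\alpha_j|\leq a_j .
\]
The new condition on $\lambda$ makes these forms positive definite when $(s,\delta_1)$ is close to $(\mu,\delta)$, and the distance from $rQ$ to this family tends to zero. So \eqref{bounds} still holds, and the rest of the argument is unchanged.
\end{remark}

\end{document}
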